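\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\title{Power savings for $B_4$-sets of fourth powers and for norm forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

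\begin{abstract}
We introduce a doubling method which finds coincidences in sets that are too
small, by a power, for the pigeonhole principle to apply.

Our main application is that every $B_4$-set
$A\subseteq\{1^4,2^4,\ldots,N^4\}$ satisfies
\[
        |A|\ll N^{1-c}
\]
for an absolute constant $c>0$. The best previous bound was
$N/(\log N)^{1-o(1)}$. To our knowledge, this is the first power saving for
$B_k$-sets of $k$-th powers with $k>2$.

Our second application is a power saving for product sets on which a norm form
of an arbitrary number field has bounded multiplicity. It replaces a saving of
$\exp(-c\log N/\log\log N)$ due to Croot, Mao, Pohoata, Sheffer, and Yip.
\end{abstract}

\maketitle

\section{Introduction}
Upper bounds for Sidon-type sets usually come from counting: distinct tuples
have distinct values, and only so many values are available. The combinatorial
large sieve of Croot, Mao, Pohoata, Sheffer, and Yip~\cite{CMPSY} sharpens this
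count by looking in residue classes where the values are unusually crowded.
Each prime factor of the modulus gains at most a constant, so for subsets of
$[N]$ the total gain is $N^{o(1)}$.

In this paper we obtain gains of the form $N^c$. We use all the suitable primes
in an interval $[P,2P]$, where $P$ is a small power of $N$, but only boundedly
many at a time. Each prime gives a transformed copy of a configuration in our
set, living on a sublattice of index $p$. These copies are too sparse for
counting to force an overlap. We show that two of them overlap nevertheless.

We first state the results, and then describe the method.

\subsection{Generalized Sidon sets in fourth powers}
A set of integers is a \emph{$B_h$-set} if each sum of $h$ of its elements
determines the summands up to order. A $B_k$-set
$A\subseteq\{1^k,\ldots,N^k\}$ has $\gg_k|A|^k$ distinct sums, all at most
$kN^k$, so $|A|\ll_kN$. How far is this from the truth?

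For $k=2$ the question goes back to Alon and Erd\H{o}s~\cite{AE}, who saved a
power of $\log N$. The first savings for $k=3,4$ appear in~\cite{CMPSY}. For
subsets of
\[
        \mathcal Q_N:=\{1^4,2^4,\ldots,N^4\}
\]
the bound proved there is $|A|\ll N/(\log\log N)^c$. Building on work of
Hisatsuga, Miyazaki, and Pohoata~\cite{HMP}, the same three authors and
Yang~\cite{HMPY} then proved
\[
        |A|\le \frac{N}{\log N}\exp\bigl(C_k\sqrt{\log\log N}\bigr)
\]
for every $k$, which is the best bound we know of for $k\ge4$. A power saving
for $k=2$ is announced in \cite[Remark 1.1]{HMPY}. We prove one for $k=4$.

\begin{theorem}\label{thm:B4}
There is an absolute constant $c>0$ such that every $B_4$-set
$A\subseteq\mathcal Q_N$ satisfies
\[
        |A|\ll N^{1-c}.
\]
\end{theorem}

In fact, larger sets of fourth powers contain much more than one repeated sum.

\begin{theorem}\label{thm:grid}
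For every $g\ge2$ there is $c_g>0$ such that the following holds for all
sufficiently large $N$. If $A\subseteq\mathcal Q_N$ and $|A|\ge N^{1-c_g}$,
then there are $2g^2$ distinct elements $x_{ij},y_{ij}\in A$ and integers
$a_i,b_j$ with
\[
        x_{ij}-y_{ij}=a_i+b_j\qquad(1\le i,j\le g).
\]
\end{theorem}

For $g=2$ we get
$x_{11}+x_{22}+y_{12}+y_{21}=x_{12}+x_{21}+y_{11}+y_{22}$ with eight distinct
terms, which proves Theorem~\ref{thm:B4}. Comparing two rows shows more
generally that a power saving holds whenever each integer has boundedly many
representations $x+y-z-w$ with distinct $x,y,z,w\in A$.

\subsection{Norm forms}
Let $K$ be a number field of degree $r\ge2$, and let
$\omega_1,\ldots,\omega_r\in\cO_K$ be linearly independent. The associated
\emph{norm form} is
$F(x_1,\ldots,x_r)=N_{K/\Q}(x_1\omega_1+\cdots+x_r\omega_r)$. It is shown
in~\cite{CMPSY} that if $F$ takes each value at most $g$ times on
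$A_1\times\cdots\times A_r\subseteq[N]^r$, then
\[
        \prod_{i=1}^r|A_i|\ll_F g^{1/r}N^r
        \exp\left(-c_F\frac{\log N}{\log\log N}\right).
\]
For every fixed $g$ we save a power.

\begin{theorem}\label{thm:norm}
Let $F$ be a norm form of degree $r\ge2$ and let $g\ge1$. There is
$c=c(F,g)>0$ such that, if $A_1,\ldots,A_r\subseteq[N]$ and $F$ takes each
value at most $g$ times on $A_1\times\cdots\times A_r$, then
\[
        \prod_{i=1}^r|A_i|\ll_{F,g}N^{r-c}.
\]
\end{theorem}

The case $F=x^2+y^2$ contains the result on squares announced in~\cite{HMPY},
and we claim no novelty for the squares. We have not seen the announced proof,
so we cannot compare it with ours.

\subsection{The doubling method}
The algebraic input for Theorem~\ref{thm:grid} is the identity
\begin{equation}\label{eq:norrie}
        (n+h)^4-(n-h)^4=8n^3h+8nh^3.
\end{equation}
The substitution $(n,h)\mapsto(n/p,p^3h)$ fixes the first monomial, and
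$(n,h)\mapsto(p^3n,h/p)$ fixes the second. This observation is classical. It
underlies Norrie's representation of rational numbers as
$x^4+y^4-z^4-w^4$; see~\cite{Dickson}. For norm forms the corresponding
substitution exchanges two prime ideals above a split prime, which is the
branching used in~\cite{CMPSY}.

Let $G(n,h)$ indicate that both $(n\pm h)^4$ lie in $A$, and put
$D_p(n,h)=p\1_{p\mid n}G(n/p,p^3h)$. Cauchy--Schwarz bounds
$\E_{p,p'}\langle D_p,D_{p'}\rangle$ below by the square of the mean of
$\E_pD_p$. This says nothing, since the terms $p=p'$ alone are larger. We prove
that the terms $p\ne p'$ obey essentially the same lower bound on their own. The resulting
configuration has twice as many terms, and the step can be repeated.

The proof has two parts. First, we replace the indicator functions by
structured functions, which we call cylinder functions. Second, we subtract from
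$\E_pD_p$ its structured part. The remainder is then uniform on a typical coset
of a sublattice of index $p$, and a sieve for cylinder functions transfers
this uniformity to the sublattice itself. We need no inverse theorem for the
Gowers norms, and all losses are polynomial.

Several ideas come from earlier work. Cylinder intersections and their
Cauchy--Schwarz estimate are due to Babai, Nisan, and Szegedy~\cite{BNS}.
Approximation by dual functions follows Green and Tao~\cite{GTprimes},
Gowers~\cite{Gowers}, and Peluse and Prendiville~\cite{PP}. Removing a
divisibility condition on average over primes is the theme of Tao's entropy
decrement argument~\cite{Tao}, although our mechanism is different.

\medskip

\textbf{Notation.} We write $[N]=\{1,\ldots,N\}$ and $e(t)=e^{2\pi it}$. The
symbol $\E$ denotes an average, and $sY$ is the $s$-fold sumset of $Y$. The
letters $c$ and $C$ denote small and large positive constants, which may change
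from line to line. All constants may depend on the fixed data (the integers
$s,m,g$, the ambient lattice, and the admissible family of
Section~\ref{sec:doubling}), but never on $M,P,N$.

\medskip

\textbf{Organization of the paper.} Section~\ref{sec:cylinder} introduces
cylinder functions and proves the sieve. Section~\ref{sec:doubling} proves the
doubling theorem. In Section~\ref{sec:applications} we deduce
Theorems~\ref{thm:grid} and~\ref{thm:norm}. Section~\ref{sec:conclusion}
records what remains open.

\section{A sieve for cylinder functions}\label{sec:cylinder}

In this section $\Gamma$ is a fixed lattice in a real vector space with a norm
$|\cdot|$.

\subsection{Cylinder functions}
For a finite set $Y$ and $s\ge1$, let $\cH_s(Y)$ be the convex hull of the
products $b_1\cdots b_s$, where $b_j:Y^s\to[-1,1]$ does not depend on the
$j$-th variable. This set is compact, symmetric, and closed under
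multiplication.

We call $\psi:\Gamma\to\R$ a \emph{cylinder function} (of order $s$) with
\emph{modulus} $q$ and \emph{range} $H$ if, for every $x\in\Gamma$, the function
\[
        (y_1,\ldots,y_s)\mapsto\psi(x+y_1+\cdots+y_s)
\]
belongs to $\cH_s(\{y\in q\Gamma:|y|\le H\})$. Such a function satisfies
$|\psi|\le1$. We may always replace $q$ by a multiple and decrease $H$. A
product of cylinder functions is a cylinder function, with the product of the
moduli as a modulus. Composing with a homomorphism of lattices preserves the
modulus and divides the range by the norm of the homomorphism.

\begin{lemma}\label{lem:dual}
Let $s\ge2$, let $X,Y\subset\Gamma$ be finite and nonempty, and let
$F_x\in\cH_s(Y)$ for $x\in X$. Put
\[
        \psi(z)=\sum_{x\in X}\E_{\mathbf y\in Y^s}
        F_x(\mathbf y)\1_{z=x+y_1+\cdots+y_s},
        \qquad T=\{t\in q\Gamma:|t|\le H\}.
\]
Then $(|Y|/|Y+T|)^s\psi$ is a cylinder function with modulus $q$ and range $H$.
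\end{lemma}

\begin{proof}
Put $F_x(\mathbf y)=0$ if $x\notin X$ or $\mathbf y\notin Y^s$. For
$\mathbf t\in T^s$,
\[
        \psi(z+t_1+\cdots+t_s)=|Y|^{-s}\sum_{\mathbf y\in(Y+T)^s}
        F_{z-y_1-\cdots-y_s}(\mathbf y+\mathbf t).
\]
Each summand lies in $\cH_s(T)$ as a function of $\mathbf t$, because the
indicator of $y_j+t_j\in Y$ can be absorbed into a factor $b_{j'}$ with
$j'\ne j$.
\end{proof}

We will approximate by cylinder functions using the following standard fact.

\begin{lemma}\label{lem:projection}
Let $\cC$ be a nonempty compact, convex, symmetric subset of a real inner
product space. For every vector $f$ and every $R>0$ there is $\phi\in R\cC$
such that
\[
        \|\phi\|^2\le\langle f,\phi\rangle,\qquad \|\phi\|\le\|f\|,\qquad
        |\langle f-\phi,\psi\rangle|\le\|f\|^2/R\quad(\psi\in\cC).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the point of $R\cC$ nearest to $f$. Then
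$R\langle f-\phi,\psi\rangle\le\langle f-\phi,\phi\rangle$ for all
$\psi\in\cC$. Taking $\psi=0$ gives the first inequality and hence the second.
The third follows from $\langle f-\phi,\phi\rangle\le\|f\|^2$ and symmetry.
\end{proof}

For $g:\Gamma\to\R$ and a finite nonempty $Y\subset\Gamma$, define the
\emph{cut norm}
\[
        \|g\|_{s,Y}:=\max_{F\in\cH_s(Y)}
        \E_{\mathbf y\in Y^s}\,g(y_1+\cdots+y_s)F(\mathbf y).
\]
Thus $\|g\|_{1,Y}=|\E_{y\in Y}g(y)|$. Write $g_{y,y'}(z)=g(z+y)g(z+y')$.
Removing the factor $b_s$ by Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
        \|g\|_{s,Y}^2\le\E_{y,y'\in Y}\|g_{y,y'}\|_{s-1,Y}\qquad(s\ge2).
\end{equation}

\subsection{Equidistribution modulo most primes}

\begin{lemma}\label{lem:sieve}
Let $Y=[H]^k\subset\Z^k$ and $0<\delta\le1$. Let $i$ be a random index from a
finite set. Suppose that $u_i:\Z^k\to\R$ is periodic modulo $m_i$ and has mean
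zero, that $|u_i|$ has mean at most $1$, and that $m_i^{2^{s-1}}\le\delta H$.
Suppose also that $\gcd(m_i,m_{i'})>1$ with probability at most $\delta$ for
independent indices $i,i'$. Then
\[
        \|\E_iu_i\|_{s,Y}\ll_{k,s}\delta^{2^{1-s}}.
\]
\end{lemma}

\begin{proof}
On any translate of $Y$, the average of $u_i$ is $O(m_i/H)$ and the average of
$|u_i|$ is $O(1)$. This settles the cases $s=1$ and $\delta>1/4$.

Otherwise apply~\eqref{eq:CS} and expand, obtaining the functions
$u_i(z+y)u_{i'}(z+y')$. For fixed $z,i,i'$, their absolute value has average
$O(1)$ over $y,y'$. So the pairs with $\gcd(m_i,m_{i'})>1$ contribute
$O(\delta)$, and we replace those functions by zero. Now fix $y,y'$. By the
Chinese remainder theorem, the family indexed by $(i,i')$, with moduli
$m_im_{i'}$, satisfies the hypotheses with $s-1$ and $4\delta$. The lemma
follows by induction.
\end{proof}

From now on $P$ is large, $\cP\subset[P,2P]$ is a set of $J\gg P/\log P$
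primes, and $\E_p$ is the average over $\cP$. We assume that $N\ge P^C$, where
$C$ is large in terms of all the exponents hidden in expressions $P^{O(1)}$. We
freely use two elementary facts about the lattice points of a convex body
containing a ball of radius $N^{1/4}$. They are equidistributed to any modulus
$P^{O(1)}$, with relative error $P^{O(1)}N^{-1/4}$, and translation by
$y\in\Gamma$ changes a proportion $O(|y|N^{-1/4})$ of them.

\begin{proposition}\label{prop:equi}
Let $\cR$ be the set of points of $\Gamma$ in a convex body containing a ball
of radius $N^{1/4}$. Let $\Psi$ be a cylinder function with modulus
$q\le P^{O(1)}$ and range $N^{1/6}$. Let $W\ge0$ be periodic modulo
$\ell\le P^{O(1)}$, with mean $\overline W$. For $p\in\cP$, let $\rho_p\ge0$ be
periodic modulo a bounded power of $p$, with mean $1$. Then
\[
        \E_p\1_{p\nmid\ell}
        \left|\E_{x\in\cR}(\rho_p(x)-1)W(x)\Psi(x)\right|
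        \ll P^{-c}\,\overline W.
\]
\end{proposition}

\begin{proof}
Only $O(1)$ primes of $\cP$ divide $q$. By the Chinese remainder theorem they
contribute $O(\overline W/J)$. Put $u_p=0$ if $p\mid q\ell$, and otherwise
$u_p=\pm(\rho_p-1)/2$, with the sign chosen to remove the absolute value. We
must bound $\E_{x\in\cR}W(x)\Psi(x)\E_pu_p(x)$.

Identify $\Gamma$ with $\Z^k$ and put $H=\lfloor N^{1/7}\rfloor$. Replace $x$
by $x+q\ell(y_1+\cdots+y_s)$ and average over $y_j\in[H]^k$. The error is at
most $P^{O(1)}N^{-1/12}\overline W$. For fixed $x$, the weight $W$ is now
constant and $\Psi$ gives an element of $\cH_s([H]^k)$. The functions
$z\mapsto u_p(x+q\ell z)$ satisfy the hypotheses of Lemma~\ref{lem:sieve} with
$\delta=1/J$, and the proposition follows.
\end{proof}

\subsection{Comparing two cut norms}
Proposition~\ref{prop:equi} controls multilinear averages, but a cut norm is a
maximum. The next lemma links the two. It is essential that it assumes only
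mean-square bounds, since the approximation in Lemma~\ref{lem:projection} may
be large pointwise.

Fix $Y$. For finitely supported $g,h:\Gamma\to\R$, put
$|g|_Y^2=|Y|^{-1}\sum_zg(z)^2$ and
\[
        d_1(g,h)=|\E_{y\in Y}(g(y)-h(y))|,\qquad
        d_s(g,h)=\E_{y,y'\in Y}\,d_{s-1}(g_{y,y'},h_{y,y'}).
\]
Note that $\E_{y\in Y}g(z+y)^2\le|g|_Y^2$ for every $z$. In particular
$\|g\|_{s,Y}\le|g|_Y$.

\begin{lemma}\label{lem:compare}
For each $s\ge1$ there is $C_s$ such that the following holds for all $L\ge2$.
If $|g|_Y,|h|_Y\le L$ and $\|g\|_{s,Y}\ge1/L$, then
\[
        \|h\|_{s,Y}+d_s(g,h)\ge L^{-C_s}.
\]
\end{lemma}

\begin{proof}
The case $s=1$ is the triangle inequality. Let $s\ge2$, and suppose that
$\|h\|_{s,Y}+d_s(g,h)\le\eta$, where $0<\eta\le1$.

By Cauchy--Schwarz, $\|g_{y,y'}\|_{s-1,Y}\le L^2$ for all $y,y'$. Hence,
by~\eqref{eq:CS}, a proportion at least $1/(2L^4)$ of the pairs $(y,y')$
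satisfy
\begin{equation}\label{eq:goodpair}
        \|g_{y,y'}\|_{s-1,Y}\ge1/(2L^2).
\end{equation}
Averaging over $y'$ first, we see that $|g_{y,y'}|_Y^2$ and $|h_{y,y'}|_Y^2$
have average at most $L^4$. We also have
\begin{equation}\label{eq:reverse}
        \E_{y,y'}\|h_{y,y'}\|_{s-1,Y}\le\eta^{1/2}+L^3\eta^{1/2}.
\end{equation}
To see this, choose for each $(y,y')$ a product $b_1\cdots b_{s-1}$ attaining
the cut norm, and write $z=y_1+\cdots+y_{s-1}$. Split the factor $h(z+y')$
according to whether its absolute value is at most $\eta^{-1/2}$. For fixed
$y'$, the bounded part does not depend on $y$, so it plays the role of
$\eta^{-1/2}b_s$ and contributes at most $\eta^{-1/2}\|h\|_{s,Y}$. For fixed
$z$, the absolute value of the other part has average at most $L^2\eta^{1/2}$
over $y'$, while $\E_y|h(z+y)|\le L$. This proves~\eqref{eq:reverse}.

Four applications of Markov's inequality, each excluding a proportion at most
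$1/(10L^4)$ of the pairs, give a pair satisfying~\eqref{eq:goodpair} with
\[
        |g_{y,y'}|_Y^2,\ |h_{y,y'}|_Y^2\le10L^8,\qquad
        \|h_{y,y'}\|_{s-1,Y}+d_{s-1}(g_{y,y'},h_{y,y'})\le30L^7\eta^{1/2}.
\]
By induction $30L^7\eta^{1/2}\ge(4L^4)^{-C_{s-1}}$, as required.
\end{proof}

\section{The doubling theorem}\label{sec:doubling}

Let $K$ be either a number field of degree $r\ge2$, or the ring $\Q\times\Q$,
in which case $r=2$. Let $\cO$ be its ring of integers, which is $\Z\times\Z$
in the second case. With $\sigma$ running over the $r$ ring homomorphisms
$K\to\mathbb C$, put
\[
        \Tr x=\sum_\sigma\sigma x,\qquad \Nm x=\prod_\sigma\sigma x,\qquad
        |x|=\max_\sigma|\sigma x|,\qquad \cO(N)=\{x\in\cO:|x|\le N\}.
\]
For $x\in\cO$, let $x^\#\in\cO$ be the adjugate, so that $xx^\#=\Nm x$ and
$|x^\#|\le|x|^{r-1}$. Its coordinates are integral forms of degree $r-1$ in
those of $x$.

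An \emph{admissible family} is a pair of polynomials
$\alpha,\beta\in\cO[u_1,\ldots,u_n]$ for which there are an integer
$\kappa\ge1$ and real numbers $a_\sigma,b_\sigma$ with $a_\sigma+b_\sigma>0$
such that the following two conditions hold.

(A1) For every large $P$ there are a set $\cP\subset[P,2P]$ of $\gg P/\log P$
primes and points $u_p\in\Z^n$ $(p\in\cP)$ of size $O(P^{1/n})$, such that
$\alpha_p:=\alpha(u_p)$ and $\beta_p:=\beta(u_p)$ together generate the unit
ideal, and
\[
        |\Nm\alpha_p|=p,\qquad|\Nm\beta_p|=p^\kappa,\qquad
        |\sigma\alpha_p|\asymp P^{a_\sigma},\qquad
        |\sigma\beta_p|\asymp P^{b_\sigma}.
\]

(A2) There is $\theta\in\cO$ with $\Tr\theta=0$ such that the integer polynomial
\[
        \Delta(u,u'):=\Tr\bigl(\theta\,\beta(u')\alpha(u)\,
        (\beta(u)\alpha(u'))^\#\bigr)
\]
has degree $n(1+\kappa)$.

The example to keep in mind is $K=\Q\times\Q$, $\alpha_p=(p,1)$,
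$\beta_p=(1,p^3)$. Given distinct $p,p'\in\cP$, we always write
\[
        \gamma=\beta_p\alpha_{p'},\qquad\gamma'=\beta_{p'}\alpha_p.
\]
Thus $|\sigma\gamma|\asymp|\sigma\gamma'|$ and
$|\Nm\gamma|\asymp P^{1+\kappa}$.

A \emph{system} is a list of $m\ge2$ pairs $(\zeta_i,A_i)$, where
$A_i\subseteq\Z$, the $\zeta_i\in\cO$ have nonzero norm, and no two $\zeta_i$
are proportional over $\Q$. Put $\lambda_i(x)=\Tr(\zeta_ix)$. A \emph{solution}
is an $x\in\cO$ with $\lambda_i(x)\in A_i$ for all $i$. The system is
\emph{$(N,M)$-rich} if $|\zeta_i|\le M$ for all $i$ and it has at least $N^r/M$
solutions in $\cO(N)$.

\begin{theorem}[Doubling theorem]\label{thm:doubling}
Fix an admissible family and $m\ge2$. There is $C$ such that the following
holds whenever $M\ge C$ and $N\ge M^C$. If $(\zeta_i,A_i)_{i\le m}$ is an
$(N,M)$-rich system, then for some $P$ and some distinct $p,p'\in\cP$, the $2m$
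pairs
\[
        (\zeta_i\gamma,A_i),\quad(\zeta_i\gamma',A_i)\qquad(1\le i\le m)
\]
form an $(N,M^C)$-rich system.
\end{theorem}

For the rest of this section $s=2m-1$ and $P>M^r$.

We first check that the doubled list is a system for all $p\ne p'$. Take
maximal ideals $\mathfrak p\ni\alpha_p$ and $\mathfrak q\ni\beta_p$. Both lie
above $p$, so $\alpha_{p'}$, $\beta_{p'}$ and all the $\zeta_i$ are units at
both. Hence $\zeta_i\gamma/(\zeta_j\gamma')$ has negative valuation at
$\mathfrak p$ and positive valuation at $\mathfrak q$. Therefore
\begin{equation}\label{eq:nonprop}
        \zeta_i\gamma/(\zeta_j\gamma')\notin\Q\qquad\text{for all }i,j.
\end{equation}

For finitely supported $G,G':\cO\to\R$, define
\[
        \mu(G):=\frac1{N^r}\sum_xG(x),\qquad
        \cB(G,G'):=\frac{P^{\kappa-1}}{N^r}\,
        \E_{p,p'}\1_{p\ne p'}\,pp'\sum_{z\in\cO}G(\gamma z)G'(\gamma'z).
\]
The bilinear form $\cB$ is symmetric.

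\subsection{Positivity without the diagonal}

\begin{proposition}\label{prop:positive}
Let $G$ be a convex combination of cylinder functions on $\cO$, each with
modulus $P^{O(1)}$, range $N^{1/2}$, and support in $\cO((2s+1)N)$. Then
\[
        \cB(G,G)\ge c\,\mu(G)^2-O(P^{-c}).
\]
\end{proposition}

\begin{proof}
Write $G=\E_\xi G_\xi$, where $G_\xi$ has modulus $q_\xi$. Put
$\Lambda_p=\alpha_p\cO$, a sublattice of index $p$, and put
$\nu_p=p\1_{\Lambda_p}$ and $\nu=\E_p\nu_p$. Let
$v_{p,\xi}(x)=G_\xi(\beta_px/\alpha_p)$ for $x\in\Lambda_p$, and
$v_{p,\xi}(x)=0$ otherwise. For every $x$,
\begin{equation}\label{eq:vcyl}
        \mathbf y\mapsto v_{p,\xi}(x+y_1+\cdots+y_s)\quad\text{lies in}\quad
        \cH_s(\{y\in q_\xi\Lambda_p:|y|\le N^{1/3}\}).
\end{equation}
In particular, $v_{p,\xi}$ is a cylinder function with modulus $pq_\xi$ and
range $N^{1/3}$. Define
\[
        D_p=\nu_p\,\E_\xi v_{p,\xi},\qquad D=\E_pD_p.
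\]
Let
$\Omega_j=\{x\in\cO:|\sigma x|\le jC_0NP^{a_\sigma-b_\sigma}
\text{ for all }\sigma\}$, with $C_0$ chosen so that every $v_{p,\xi}$ is
supported on $\Omega_1$. For $1\le j\le4$ we have
$|\Omega_j|\asymp V:=N^rP^{1-\kappa}$. We use the inner product
$\langle f,g\rangle=V^{-1}\sum_{x\in\Omega_4}f(x)g(x)$. Since
$\Lambda_p\cap\Lambda_{p'}=\alpha_p\alpha_{p'}\cO$ for $p\ne p'$,
\[
        \cB(G,G)=\E_{p,p'}\1_{p\ne p'}\langle D_p,D_{p'}\rangle.
\]

We need a moment estimate. If $\pi_1,\ldots,\pi_k$ are surjective homomorphisms
from a lattice to $\cO$, then
\begin{equation}\label{eq:moment}
        \E_{p_1,\ldots,p_k}\Bigl(\text{mean of }
        \prod_{i=1}^k\nu_{p_i}\circ\pi_i\Bigr)\ll_k(\log P)^k.
\end{equation}
Indeed, if exactly $t$ of the primes are distinct, then the mean is at most
$(2P)^{k-t}$ by the Chinese remainder theorem, and this happens with
probability $O(J^{t-k})$. In particular $\|D\|\le\|\nu\|\ll\log P$.

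\medskip

\noindent\textbf{Step 1: The structured part of $D$.}
Let $\cC$ be the convex hull of the cylinder functions supported on $\Omega_4$
with modulus at most $2P\max_\xi q_\xi$ and range $N^{1/5}$. Let $R$ be a
sufficiently small fixed power of $P$. Apply Lemma~\ref{lem:projection} to $D$,
obtaining $\phi\in R\cC$, and put $U=D-\phi$.

For each $p,\xi$, let
\[
        Y=Y_{p,\xi}=\{q_\xi w:w\in\Lambda_p\cap\cO(N^{1/4})\}.
\]
Then $|sY|\ll|Y|$, and $Y$ contains every $t\in pq_\xi\cO$ with
$|t|\le N^{1/5}$. So each function $\psi$ of Lemma~\ref{lem:dual}, with this
$Y$ and $X=\Omega_3$, lies in a bounded dilate of $\cC$. Choosing the $F_x$ to
attain the cut norms gives
\begin{equation}\label{eq:typical}
        V^{-1}\sum_{x\in\Omega_3}\|U(x+\cdot)\|_{s,Y}\ll(\log P)^2/R.
\end{equation}
Choosing $F_x=1$ gives $0\le\psi\le1$ with $\psi=1$ on $\Omega_1$. Hence
$|\langle D,1\rangle|\ll\|\phi\|+(\log P)^2/R$. On the other hand,
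Proposition~\ref{prop:equi} with $\rho_p=p^\kappa\1_{\beta_p\cO}$ and $W=1$
shows that
\[
        \langle D,1\rangle
        =\E_p(P/p)^{\kappa-1}\mu(\rho_pG)
        =\mu(G)\,\E_p(P/p)^{\kappa-1}+O(P^{-c}).
\]
It follows that
$\langle D,\phi\rangle\ge\|\phi\|^2\ge c\mu(G)^2-O(P^{-c})$. Now put
\[
        U_p:=U-\frac{D_p}J=\E_{p'}\1_{p'\ne p}D_{p'}-\phi.
\]
Then $\cB(G,G)=\langle D,\phi\rangle+\E_p\langle D_p,U_p\rangle$, and it
remains to show that the last term is $O(P^{-c})$.

\medskip

\noindent\textbf{Step 2: The lattice and a random coset.}
Given $\xi$, $p$, $x$ and an integer $a\in[p]$, write $q=q_\xi$ and define
\[
        g(z)=U_p(x+z),\qquad h(z)=U_p(x+qa+z)\qquad(z\in sY),
\]
with $g=h=0$ outside $sY$. For a quantity $Z$ depending on these parameters,
put
\[
        \int Z:=\E_\xi\E_p\E_{a\in[p]}V^{-1}\sum_{x\in\Omega_2}\nu_p(x)Z.
\]
This measure has total mass $O(1)$, and the part with $p\mid q$ has mass
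$O(1/J)$. Let $\int'$ denote the restriction to $p\nmid q$. Translating the sum
defining $\langle\nu_pv_{p,\xi},U_p\rangle$ by $y_1+\cdots+y_s$, averaging over
$y_j\in Y$, and using~\eqref{eq:vcyl}, we obtain
\begin{equation}\label{eq:goal}
        |\E_p\langle D_p,U_p\rangle|\le\int\|g\|_{s,Y}.
\end{equation}

We have $|U_p|\le\nu+|\phi|$. Also $\phi^2/R^2$ is a convex combination of
cylinder functions, so Proposition~\ref{prop:equi} gives
$\langle\nu,\phi^2\rangle\le\|\phi\|^2+O(R^2P^{-c})$, with $c$ independent of
$R$. With~\eqref{eq:moment} and our choice of $R$, this yields
\begin{equation}\label{eq:gL2}
        \int|g|_Y^2\ll\E_p\langle\nu_p,U_p^2\rangle\ll(\log P)^3.
\end{equation}
If $p\nmid q$, the map $(x,a)\mapsto x+qa$ is an injection from
$(\Lambda_p\cap\Omega_2)\times[p]$ to $\Omega_3$. Since $\sum_x|D_p(x)|\ll V$,
it follows from this and~\eqref{eq:typical} that
\begin{equation}\label{eq:hbounds}
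        \int'|h|_Y^2\ll(\log P)^2,\qquad
        \int'\|h\|_{s,Y}\ll\frac{(\log P)^2}R+\frac1J.
\end{equation}

\begin{claim}\label{claim:transfer}
We have $\int d_s(g,h)^2\ll R^{2^s}P^{-c}$, with $c$ independent of $R$.
\end{claim}

\begin{poc}
For integers $a^0,a^1$, let $S(a^0,a^1)$ be the average of
\[
        \prod_{\epsilon\in\{0,1\}^s}
        U_p\bigl(x+q(w_1^{\epsilon_1}+\cdots+w_s^{\epsilon_s})\bigr)
\]
as $w_1^0-a^0$, $w_1^1-a^1$, and $w_j^0,w_j^1$ for $j\ge2$ range independently
over $\Lambda_p\cap\cO(N^{1/4})$. Cauchy--Schwarz in the definition of $d_s$
gives
\begin{equation}\label{eq:four}
        d_s(g,h)^2\le S(0,0)-S(a,0)-S(0,a)+S(a,a).
\end{equation}
Fix $\xi$. Write $\mathbf v=(x,w_1^0,w_1^1,\ldots,w_s^0,w_s^1)$, let
$\pi_\epsilon(\mathbf v)$ be the argument of $U_p$ above, and put
$\cR=\Omega_2\times\cO(N^{1/4})^{2s}$. For each of the four terms $S$,
\[
        \E_aV^{-1}\sum_{x\in\Omega_2}\nu_p(x)S
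        =\frac{|\Omega_2|}V\,\E_{\mathbf v\in\cR}\,\rho_p(\mathbf v)
        \prod_\epsilon U_p(\pi_\epsilon\mathbf v)+O(N^{-1/5}),
\]
where $\rho_p$ is the average over $a$ of the normalized indicator of a coset
of $\Lambda_p^{2s+1}$. Thus $\rho_p$ is nonnegative, periodic modulo $p$, and of
mean $1$.

Expand every factor using
$U_p=\E_{p',\xi'}\1_{p'\ne p}\nu_{p'}v_{p',\xi'}-\phi$ and $\phi\in R\cC$. The
product becomes a sum of $O(1)$ averages of expressions
$\pm R^{t}\1_{p\nmid\ell}W\Psi$ with $t\le2^s$. Here $W$ is a product of
functions $\nu_{p'}\circ\pi_\epsilon$, the integer $\ell$ is the product of the
primes $p'$ that occur, and $\Psi$ is a cylinder function with modulus
$P^{O(1)}$ and range $N^{1/6}$. None of $W$, $\ell$, $\Psi$ depends on $p$. By
Proposition~\ref{prop:equi} and~\eqref{eq:moment}, replacing $\rho_p$ by $1$
costs $O(R^{2^s}P^{-c})$ on average over $p$. After this replacement the four
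terms of~\eqref{eq:four} cancel.
\end{poc}

\noindent\textbf{Step 3: Conclusion.}
By~\eqref{eq:hbounds}, Claim~\ref{claim:transfer} and the choice of $R$,
\[
        \int'\bigl(\|h\|_{s,Y}+d_s(g,h)\bigr)\ll P^{-c_1}
\]
for some $c_1>0$. Put $L=P^{c_1/(2C_s)}$. By Lemma~\ref{lem:compare}, we have
$\|g\|_{s,Y}<1/L$ outside the set on which
\[
        p\mid q,\quad\text{or}\quad\max(|g|_Y,|h|_Y)>L,\quad\text{or}\quad
        \|h\|_{s,Y}+d_s(g,h)\ge L^{-C_s}.
\]
By Markov's inequality this set has mass $O(P^{-c})$. On it we use
$\|g\|_{s,Y}\le|g|_Y$, Cauchy--Schwarz and~\eqref{eq:gL2}. Hence the right side
of~\eqref{eq:goal} is $O(P^{-c})$, as required.
\end{proof}

\subsection{Reduction to cylinder functions}
Apply Lemma~\ref{lem:dual} with $Y=\cO(N)$, $X=\cO((s+1)N)$ and $F_x=1$. This
gives a cylinder function $\chi\ge0$ with modulus $1$ and range $N$, supported
on $\cO((2s+1)N)$, with $\chi\gg1$ on $\cO(N)$.

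\begin{proposition}\label{prop:smooth}
Let $\zeta_1,\ldots,\zeta_m$ come from a system, with $|\zeta_j|\le M$, and let
\[
        G(x)=\chi(x)\prod_{j=1}^mf_j(\lambda_j(x)),\qquad f_j:\Z\to[-1,1].
\]
Suppose that $\max(M,\log P)\le Q\le P^c$, and let $i\in[m]$. Then there is
$\tilde f:\Z\to\R$ such that $Q^{-C}\tilde f$ is a convex combination of
cylinder functions with modulus $P^{O(1)}$ and range $N^{2/3}$, and such that
replacing $f_i$ by $\tilde f$ changes each of $\mu(G)$ and $\cB(G,G)$ by at
most $1/Q$.
\end{proposition}

The proof uses Weyl's inequality in several variables, in the following
standard form. It is the abelian case of \cite[Theorem 8.6]{GTnil}, as
corrected in the erratum.

\begin{lemma}\label{lem:weyl}
For all $d,k$ there is $C$ with the following property. Let $0<\eta\le1/2$, let
$H_1,\ldots,H_k\ge\eta^{-C}$, and let
$\Phi(\mathbf x)=\sum_{\mathbf j}a_{\mathbf j}\mathbf x^{\mathbf j}$ be a real
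polynomial of degree at most $d$ in $k$ variables. If
$|\E_{|x_i|\le H_i}e(\Phi(\mathbf x))|\ge\eta$, then there is an integer
$1\le q\le\eta^{-C}$ with
\[
        \|qa_{\mathbf j}\|_{\R/\Z}\le\eta^{-C}H_1^{-j_1}\cdots H_k^{-j_k}
        \qquad(\mathbf j\ne0).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
We begin by counting points on a fibre. For $X\ge N$ and $t\in\Z$, we claim that
\begin{equation}\label{eq:fibre}
        \#\{z\in\cO:|\gamma z|\le X,\ \lambda_i(\gamma z)=t\}
        \ll M^rX^{r-1}/|\Nm\gamma|.
\end{equation}
No rational prime divides $\gamma$. Indeed, taking norms shows that the only
candidate is $p$, and $\gamma$ is coprime to the divisor $\alpha_p$ of $p$.
Write $\lambda_i(\gamma\cO)=d\Z$ with $d\ge1$, and let $\mathfrak D$ be the
discriminant of $\cO$. Then $\zeta_i\gamma/d$ lies in the trace dual of $\cO$,
which is contained in $\mathfrak D^{-1}\cO$. Multiplying by $\zeta_i^\#$ gives
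$\mathfrak D\Nm(\zeta_i)\gamma\in d\cO$. Hence $d$ divides
$\mathfrak D\Nm(\zeta_i)$, and $d\ll M^r$. The kernel of $\lambda_i$ on
$\gamma\cO$ is a lattice of rank $r-1$ and covolume
$\asymp|\Nm\gamma||\zeta_i|/d$, with a basis of size $P^{O(1)}$. This
proves~\eqref{eq:fibre}. The same bound holds with $\gamma'$ or $1$ in place of
$\gamma$.

Let $I$ be an interval of $O(MN)$ integers containing the values of $\lambda_i$
on the support of $\chi$. We may assume that $f_i$ is supported on $I$. In this
proof $\langle f,g\rangle=N^{-1}\sum_{t\in\Z}f(t)g(t)$. For $f$ supported on
$I$, let $G[f]$ be $G$ with $f$ in place of $f_i$, and put
$T(f,g)=\cB(G[f],G[g])$. Let $\cC$ be the convex hull of the cylinder functions
supported on $I$ with modulus at most $P^C$ and range $N^{2/3}$.

\begin{claim}\label{claim:dual}
If $|g|\le1$, then each of the functionals $f\mapsto T(f,g)$ and
$f\mapsto\mu(G[f])$ has the form $\langle f,\psi\rangle$ with
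$\psi\in M^{O(1)}\cC$.
\end{claim}

\begin{poc}
For the first functional, $\psi$ is an average over $p\ne p'$ of bounded
multiples of
\[
        \psi_{p,p'}(t)=\frac{|\Nm\gamma|}{N^{r-1}}
        \sum_{z:\,\ell_0(z)=t}\chi(\gamma z)\chi(\gamma'z)
        \prod_{j=1}^sg_j(\ell_j(z)).
\]
Here $\ell_0(z)=\lambda_i(\gamma z)$, the $\ell_j$ are the other $2m-1$ forms of
the doubled system, and $|g_j|\le1$. By~\eqref{eq:nonprop}, no $\ell_j$ with
$j\ge1$ is proportional to $\ell_0$. So there are a positive integer $q$ and
elements $w_j\in\cO$, all of size $P^{O(1)}$, with $\ell_j(w_j)=0$ and
$\ell_0(w_j)=q$.

To evaluate $\psi_{p,p'}(t+qk_1+\cdots+qk_s)$ for $|k_j|\le N^{2/3}$, replace
$z$ by $z+\sum_jk_jw_j$ in the sum over $\ell_0(z)=t$. The factor $g_j$ does
not depend on $k_j$, and $\chi$ is a cylinder function. Each summand therefore
lies in $\cH_s$ as a function of $(k_1,\ldots,k_s)$. It vanishes identically
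unless $|\gamma z|\ll N$, so~\eqref{eq:fibre} gives
$\psi_{p,p'}\in M^{O(1)}\cC$.

The second functional is treated in the same way, with $1$ in place of $\gamma$
and a single factor $\chi$. There are now only $m-1$ other forms, so we pad the
list by repeating one of them with $g_j=1$.
\end{poc}

\begin{claim}\label{claim:sparse}
Let $P^{-c}\le\eta\le1/\log P$. If $g$ is supported on at most $\eta^CN$
points, then
\[
        |T(f,g)|\le M^{O(1)}\eta^{1/2}\|f\|\|g\|.
\]
\end{claim}

\begin{poc}
Replacing $f$ and $g$ by their absolute values, it suffices to bound
\[
        \E_{p,p'}\1_{p\ne p'}\frac{|\Nm\gamma|}{N^r}
        \sum_{|\gamma z|\le(2s+1)N}f(\lambda_i(\gamma z))\,g(\lambda_i(\gamma'z))
\]
for $f,g\ge0$. Put $w=\theta\zeta_i^\#\gamma^\#$ and
$H=\lfloor N/P^{1+\kappa}\rfloor$. Then
\[
        \lambda_i(\gamma w)=0,\qquad
        \lambda_i(\gamma'w)=\Nm(\zeta_i)\Delta(u_p,u_{p'}),\qquad
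        H|\gamma w|\le M^{O(1)}N.
\]
Replace $z$ by $z+kw$, enlarge the range to $|\gamma z|\le M^{O(1)}N$, and
average over $|k|\le H$. This replaces $g$ by
\[
        g^{p,p'}(t):=\E_{|k|\le H}\,g\bigl(t+k\Nm(\zeta_i)\Delta(u_p,u_{p'})\bigr).
\]
By Cauchy--Schwarz and~\eqref{eq:fibre}, the expression is at most
$M^{O(1)}\|f\|\,\E_{p,p'}\|g^{p,p'}\|$. Parseval's identity gives
\[
        \E_{p,p'}\|g^{p,p'}\|^2
        =\frac1N\int_0^1|\hat g(\vartheta)|^2
        \mathcal K(\Nm(\zeta_i)\vartheta)\,d\vartheta,\qquad
        \mathcal K(\vartheta):=
        \E_{p,p'}\bigl|\E_{|k|\le H}e(\vartheta k\Delta(u_p,u_{p'}))\bigr|^2.
\]

Suppose that $\mathcal K(\vartheta)\ge\eta$. The points $u_p$ are distinct, and
they fill a proportion $\gg1/\log P$ of a box of side $\asymp P^{1/n}$ centred
at the origin. By positivity, the average of $e(\vartheta(k-k')\Delta(u,u'))$
over $|k|,|k'|\le H$ and all $u,u'$ in this box is $\gg\eta^3$. Apply
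Lemma~\ref{lem:weyl}, and consider $k$ times a monomial of $\Delta$ of degree
$n(1+\kappa)$. We find an integer $1\le q\le\eta^{-O(1)}$ with
$\|q\vartheta\|_{\R/\Z}\le\eta^{-O(1)}/N$.

So the set where $\mathcal K(\Nm(\zeta_i)\vartheta)\ge\eta$ has measure at most
$\eta^{-O(1)}/N$. On this set we use $\mathcal K\le1$ and
$|\hat g|^2\le\eta^CN^2\|g\|^2$. For large $C$ we obtain
$\E_{p,p'}\|g^{p,p'}\|^2\le2\eta\|g\|^2$, which proves the claim.
\end{poc}

Apply Lemma~\ref{lem:projection} to $f_i$, obtaining $\tilde f\in R\cC$, and put
$h=f_i-\tilde f$. The three functions $f_i,\tilde f,h$ have norm $O(M^{1/2})$.
By Claim~\ref{claim:dual}, both $|\mu(G[h])|$ and $|T(h,g)|$ are at most
$M^{O(1)}/R$ whenever $|g|\le1$. By symmetry,
\[
        T(f_i,f_i)-T(\tilde f,\tilde f)=T(h,f_i+\tilde f).
\]
Split $f_i+\tilde f$ according to whether its absolute value is at most
$R^{1/2}$. The bounded part contributes at most $M^{O(1)}R^{-1/2}$. The other
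part is supported on $O(MN/R)$ points, so by Claim~\ref{claim:sparse} it
contributes at most $M^{O(1)}\eta^{1/2}$, provided that $R\ge CM\eta^{-C}$.
Take $1/\eta$ to be a large power of $Q$, and then $R$ to be a larger one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:doubling}}
Let $P$ be a sufficiently large fixed power of $M$. Since $M$ is large,
$\log P\le M$. Define $G$ as in Proposition~\ref{prop:smooth} with
$f_j=\1_{A_j}$. Then $\mu(G)\gg1/M$.

Apply that proposition for $i=1,\ldots,m$ in turn, with $Q_1=M^3$ and
$Q_{i+1}=Q_i^{2C+1}$. After step $i$, divide the new function by $Q_i^C$, so
that it is bounded by $1$ for the later steps. When these normalizations are
undone, the error from step $i$ is at most
$Q_i^{-1}\prod_{j<i}Q_j^{2C}=M^{-3}$. We obtain a function $\tilde G$ with
\[
        |\mu(G)-\mu(\tilde G)|\le mM^{-3},\qquad
        |\cB(G,G)-\cB(\tilde G,\tilde G)|\le mM^{-3},
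\]
such that $M^{-C'}\tilde G$ satisfies the hypotheses of
Proposition~\ref{prop:positive}. The exponent $C'$ does not depend on the
choice of $P$. Therefore
\[
        \cB(G,G)\ge cM^{-2}-O\bigl(M^{-3}+M^{2C'}P^{-c}\bigr)\gg M^{-2}.
\]
So for some $p\ne p'$ there are $\gg N^rM^{-2}P^{-1-\kappa}$ elements $z$ with
$G(\gamma z)G(\gamma'z)>0$. Each is a solution of the doubled system. Each lies
in $\cO(N)$, because $|\gamma z|\ll N$ and $a_\sigma+b_\sigma>0$ for all
$\sigma$. Finally, $|\zeta_i\gamma|$ and $|\zeta_i\gamma'|$ are at most
$M^{O(1)}$. \qed

\section{Applications of the doubling theorem}\label{sec:applications}

\subsection{Application I: fourth powers}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Take $K=\Q\times\Q$. The family $\alpha(u)=(u,1)$, $\beta(u)=(1,u^3)$ is
admissible. Indeed, (A1) holds with $n=1$, $\kappa=3$ and $u_p=p$, and
$\theta=(1,-1)$ gives $\Delta=u^4-u'^4$. By symmetry the family
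$\alpha(u)=(1,u)$, $\beta(u)=(u^3,1)$ is also admissible.

For $x=(x_1,x_2)$, put $\Phi_1(x)=x_1^3x_2$ and $\Phi_2(x)=x_1x_2^3$. Both
functions are multiplicative. For the first family
$\Phi_1(\gamma)=\Phi_1(\gamma')=(pp')^3$, and for the second
$\Phi_2(\gamma)=\Phi_2(\gamma')=(pp')^3$.

Write $A=\{b^4:b\in B\}$ with $B\subseteq[N]$, and put $M=2N^{2c_g}$. Consider
the system with $\zeta_1=(1,1)$, $\zeta_2=(1,-1)$ and $A_1=A_2=B$. Its
solutions are the $x$ with $x_1\pm x_2\in B$. They correspond to the ordered
pairs of elements of $B$ of equal parity, of which there are at least
$|B|^2/2$. So the system is $(N,M)$-rich.

Choose $k$ with $2^k\ge g$. Apply Theorem~\ref{thm:doubling} $k$ times with the
first family and then $k$ times with the second. If $c_g$ is small enough and
$N$ is large, every application is legitimate and the final system is
$(N,N^{1/2})$-rich. Its coefficients are $\zeta_1\gamma_i\delta_j$ and
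$\zeta_2\gamma_i\delta_j$ for $1\le i,j\le2^k$. Here $\gamma_i$ is a product of
one multiplier from each of the first $k$ steps, and $\delta_j$ is a product of
one from each of the last $k$. Hence $\Phi_1(\gamma_i)$ does not depend on $i$,
and $\Phi_2(\delta_j)$ does not depend on $j$.

The linear forms of the final system are distinct, so two of them agree at only
$O(N)$ points of $\cO(N)$. Among the at least $N^{3/2}$ solutions we can
therefore choose $z$ at which all their values are distinct. Put
\[
        x_{ij}=\lambda_1(\gamma_i\delta_jz)^4,\qquad
        y_{ij}=\lambda_2(\gamma_i\delta_jz)^4.
\]
These are distinct elements of $A$, and~\eqref{eq:norrie} gives
\[
        x_{ij}-y_{ij}=8\Phi_1(\gamma_i\delta_jz)+8\Phi_2(\gamma_i\delta_jz).
\]
The first term depends only on $j$ and the second only on $i$, as required.
\end{proof}

\subsection{Application II: norm forms}

\begin{lemma}\label{lem:family}
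Every number field $K$ of degree $r\ge2$ has an admissible family with
$\Nm\alpha_p=\Nm\beta_p$ for all $p$.
\end{lemma}

\begin{proof}
Let $L$ be the Galois closure of $K$, let $n=[L:\Q]$, and identify $\cO_L$ with
$\Z^n$. Choose $\tau\in\mathrm{Gal}(L/\Q)\setminus\mathrm{Gal}(L/K)$, and put
\[
        \alpha(u)=N_{L/K}(u),\qquad\beta(u)=N_{L/K}(\tau u).
\]
Let $\cP$ be the set of primes in $[P,2P]$ that split completely in the Hilbert
class field of $L$. By the Chebotarev density theorem, $|\cP|\gg P/\log P$.
Each $p\in\cP$ is a product of $n$ distinct principal prime ideals of $L$. By
Dirichlet's unit theorem, one of them has a generator $u_p$ all of whose
conjugates have absolute value $\asymp P^{1/n}$. Then
$\Nm\alpha_p=\Nm\beta_p=N_{L/\Q}(u_p)=\pm p$. The elements $\alpha_p$ and
$\beta_p$ are products of disjoint sets of conjugates of $u_p$, so they are
coprime. This gives (A1), with $\kappa=1$ and $a_\sigma=b_\sigma=1/r$.

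The polynomial $\Delta$ is homogeneous of degree $2n$, so for (A2) it suffices
to make it nonzero. Fix $p\ne p'$. The valuation argument
for~\eqref{eq:nonprop} shows that $\gamma'\gamma^\#=\Nm(\gamma)\gamma'/\gamma$
is irrational. Under the trace form, the orthogonal complement of the
trace-zero elements is $\Q$. Hence some $\theta\in\cO$ of trace zero has
$\Tr(\theta\gamma'\gamma^\#)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Suppose that $\prod_i|A_i|\ge N^{r-c}$, with $c$ small and $N$ large. Let
$\omega_1^*,\ldots,\omega_r^*$ be the basis dual to
$\omega_1,\ldots,\omega_r$ under the trace, and choose an integer $d\ge1$ with
$d\omega_i^*\in\cO$ for all $i$. The solutions of the system
$(d\omega_i^*,\{da:a\in A_i\})_{i\le r}$ form the set
\[
        \mathcal A=\{a_1\omega_1+\cdots+a_r\omega_r:a_i\in A_i\}.
\]
So this system is $(C_FN,N^{2c})$-rich for a suitable constant $C_F$.

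Choose $k$ with $2^k>g$, and apply Theorem~\ref{thm:doubling} $k$ times with
the family of Lemma~\ref{lem:family}. If $c$ is small enough, the final system
has a nonzero solution $z$. Thus $\gamma_1z,\ldots,\gamma_{2^k}z\in\mathcal A$,
where the $\gamma_j$ are the products of one multiplier from each step. They
are distinct, since the coefficients of a system are distinct. They have the
same norm, since $\Nm\gamma=\Nm\gamma'$ at every step. So $F$ takes some value
more than $g$ times on $A_1\times\cdots\times A_r$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
The exponents produced by the proof are very small, and we have not tried to
compute them. The true order of the largest $B_4$-subset of $\mathcal Q_N$
remains unknown.

The method needs an algebraic input such as~\eqref{eq:norrie}. We know of no
substitute that uses only six cubes, or only $2k$ many $k$-th powers when
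$k\ge5$, and we do not obtain a power saving in those degrees. Our identity also
gives just two representations of an integer as a sum of four fourth powers.
Theorem~\ref{thm:B4} therefore does not extend to $B_4[g]$-sets with $g\ge2$,
which the bound in~\cite{CMPSY} does cover.

Finally, the doubling theorem applies to sets of density at least $N^{-c}$. A
subset of $[N]^2$ with no repeated distance has density $O(1/N)$, so a power
saving in the Erd\H{o}s--Guy problem studied in~\cite{CMPSY} seems to require a
different idea.

\end{document}
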